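\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Go}{\mathsf{G}_0}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bH}{\mathbb{H}^{n,n-1}}
\newcommand{\bR}{\mathbb{R}^{n,n-1}}
\newcommand{\bdry}{\partial_\infty\Gamma}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}

\title{A finite time criterion for proper actions on $\mathbb{H}^{n,n-1}$}
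\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give short proofs of the theorems of Ghosh and of Danciger--Zhang which relate proper actions on $\mathbb{H}^{n,n-1}$, Anosov representations in $\mathsf{SL}(2n,\mathbb{R})$ and Margulis spacetimes. All of them are deduced, for any word hyperbolic group, from one elementary criterion concerning a single time of the geodesic flow. The proofs need no invariant measures, no Liv\v sic theory, no analytic variation of limit maps and no characterization of Anosov representations by Cartan projections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A discrete group of Euclidean isometries is virtually abelian, by the work of Bieberbach. For indefinite metrics the picture is different. Margulis \cite{Mar} found non-abelian free groups acting properly by affine isometries on $\R^{2,1}$, and Abels--Margulis--Soifer \cite{AMS} found such actions on $\bR$ for every even $n$. The quotients are known as \emph{Margulis spacetimes}. Goldman--Labourie--Margulis \cite{GLM} characterized properness for Fuchsian linear parts by means of the geodesic flow. Ghosh--Treib \cite{GT} extended their criterion to linear parts which are Anosov in the sense of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW}.

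The negatively curved counterpart of $\bR$ is the quadric
\[\bH:=\{x\in\R^{n,n}\mid\ip{x}{x}=-1\},\]
where $n\geqslant2$, $\ip{x}{y}=x^tI_{n,n}y$ and $I_{n,n}=\mathrm{diag}(I_n,-I_n)$. Throughout, $\Gamma$ is a word hyperbolic group. The following statement is due to Danciger--Zhang \cite[Theorem 6.1]{DZ}, and Ghosh \cite{Gh} gave a dynamical proof of it.

\begin{theorem}[see Theorem \ref{thm:p}]\label{thm1}
Let $\rho:\Gamma\to\SO(n,n)$ be Anosov with respect to the stabilizer of an isotropic $(n-1)$-plane, oriented or not. Then $\rho(\Gamma)$ acts properly on $\bH$ if and only if $\rho$ is Anosov in $\SL(2n,\R)$ with respect to the stabilizer of an $n$-plane.
\end{theorem}

The flat and the curved geometries are linked by deformation. In dimension three, Goldman--Margulis \cite{GM} recognized the Margulis invariant as the derivative of a length, and Danciger--Gu\'eritaud--Kassel \cite{DGK} obtained Margulis spacetimes by rescaling anti-de Sitter manifolds. In general, let $e$ be the last standard basis vector of $\R^{n,n}$ and identify $e^\perp$ with $\bR$. Let $\G:=\SO_0(n,n)$ and let $\Go$ be the stabilizer of $e$ in $\G$. Consider representations $\rho_s:\Gamma\to\G$, $s\in(-1,1)$, such that $\rho:=\rho_0$ has values in $\Go$ and each map $s\mapsto\rho_s(\gamma)$ is differentiable at $0$. We call such a family a \emph{deformation} of $\rho$ and we put
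\begin{equation}\label{eq:U}
U(\gamma):=\left.\frac{d}{ds}\right|_{s=0}\rho_s(\gamma)\rho(\gamma)^{-1}\in\mathfrak{so}(n,n),\qquad u(\gamma):=U(\gamma)e\in\bR.
\end{equation}
Then $u(\gamma\eta)=u(\gamma)+\rho(\gamma)u(\eta)$, so $\gamma\cdot y:=\rho(\gamma)y+u(\gamma)$ defines an affine action $(\rho,u)$ on $\bR$. For analytic deformations, the next two results are due to Ghosh \cite{Gh} and, for surface groups, independently to Danciger--Zhang \cite[Theorems 8.8 and 6.1]{DZ}. Affine Anosov representations are recalled in Section \ref{sec:aff}.

\begin{theorem}[see Theorem \ref{thm:inf}]\label{thm2}
Let $\{\rho_s\}$ be a deformation such that $(\rho,u)$ is affine Anosov. Then for all sufficiently small $s\neq0$, $\rho_s$ is Anosov in $\SL(2n,\R)$ with respect to the stabilizer of an $n$-plane.
\end{theorem}

\begin{corollary}[see Corollary \ref{cor:inf}]\label{cor1}
Let $\{\rho_s\}$ be a deformation such that $\rho$ is Anosov in $\Go$ with respect to the stabilizer of an isotropic $(n-1)$-plane and $(\rho,u)$ acts properly on $\bR$. Then for all sufficiently small $s\neq0$, $\rho_s(\Gamma)$ acts properly on $\bH$.
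\end{corollary}

Our contribution is a simpler proof of these three statements. A representation as in Theorem \ref{thm1} attaches to each point of the flow space of $\Gamma$ a plane of signature $(1,1)$. We ask whether, for some norms on these planes, there is a time $T$ at which the flow changes the norm of every nonzero isotropic vector. If so, the intermediate value theorem shows that one isotropic line is contracted and the other is expanded, and this gives the Anosov property in $\SL(2n,\R)$. Such a time exists for a proper action, since an isotropic vector of unchanged norm produces a point of $\bH$ which is bounded at both ends of a flow segment. As the condition involves only one time, it can also be checked along a deformation by a first order expansion on a compact set.

\begin{remark}
The proof of Theorem \ref{thm1} in \cite{Gh} uses consistent orientations of isotropic spaces, invariant measures, Liv\v sic's theorem, two lemmas of Goldman--Labourie \cite{GL} and AMS proximality. For Theorem \ref{thm2} and Corollary \ref{cor1} it adds the analytic variation of limit maps \cite{BCLS} and the theorem of Ghosh--Treib. The proofs in \cite{DZ} use the Benoist--Kobayashi criterion \cite{Ben,Kob}, Kassel's theorem in corank one \cite{Kas}, the characterizations of Anosov representations from \cite{GGKW,KLP}, and the criterion of \cite{GLM,GT}.

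None of these results is used here. We prove Theorem \ref{thm1} from the definitions and the basic geometry of hyperbolic groups. The other two statements need one further fact, on which the earlier proofs also rely: Anosov representations form an open set on which the limit maps vary continuously. We do not revisit the results on cross ratios in the appendix of \cite{Gh}.
\end{remark}

\begin{remark}
Several ideas are borrowed. Testing properness along the flow comes from \cite{GLM}. The obstruction in Proposition \ref{prop:p1} is the one which Ghosh, following \cite{GLM,GT}, extracts from an invariant measure. Our point is that its absence gives the Anosov property directly, in the spirit of the principle of Sacker--Sell \cite{SS} which derives hyperbolicity from the absence of bounded orbits. Proposition \ref{prop:p2} is a case of \cite[Corollary 1.9]{GGKW}. Lemma \ref{lem:W} adapts \cite[Corollary 3.3]{GT}, Lemma \ref{lem:incl} appears in \cite{Gh}, and Lemma \ref{lem:m2} is a finite time form of the neutralization of sections in \cite{GLM}. We prove all of these below. Proposition \ref{prop:der} is a finite time form of the derivative formula of \cite{GM,Gh,DZ,Lab2}. It rests on the classical observation that the first variation of an eigenvalue requires only continuity of the eigenvector.
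\end{remark}

\section{Preliminaries}

This section fixes the notation and collects some standard facts. We assume that $\Gamma$ is infinite, since otherwise there is nothing to prove. An action of $\Gamma$ is \emph{proper} if for every compact set $D$ only finitely many $\gamma$ satisfy $\gamma D\cap D\neq\emptyset$. Anosov representations have finite kernel and discrete image \cite[Theorem 1.7]{GW}, so it does not matter whether we speak of $\Gamma$ or of its image.

\subsection{The flow space}

Let $X:=\bdry^{(2)}\times\R$, where $\bdry^{(2)}$ is the space of pairs of distinct points of $\bdry$. We write $p=(p_+,p_-,p_0)$ and $\phi_tp:=(p_+,p_-,p_0+t)$. By a theorem of Gromov (see \cite{Min} and \cite[Theorem 2.9]{GW}), $X$ has a proper hyperbolic metric and a proper, cocompact, isometric action of $\Gamma$ which commutes with $\phi$ and lifts the diagonal action on $\bdry^{(2)}$. Orbit maps $\Gamma\to X$ are quasi-isometries, and $t\mapsto\phi_tp$ is a quasi-geodesic from $p_-$ to $p_+$. In particular, two half flow lines with the same endpoint in $\bdry$ are at finite Hausdorff distance.

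We also use the convergence property \cite{Tuk}: every sequence of distinct elements of $\Gamma$ has a subsequence $\{\gamma_k\}$ for which there are $a,b\in\bdry$ with $\gamma_kz\to a$ for all $z\neq b$ and $\gamma_k^{-1}z\to b$ for all $z\neq a$.

Fix a compact set $K\subset X$ with $\Gamma K=X$. Take a compactly supported continuous non-negative function which is positive on $K$ and divide it by the sum of its translates. This gives a function $\chi$ with $\sum_\gamma\chi(\gamma^{-1}p)=1$, where only finitely many terms are nonzero on any compact set. Let $\|\cdot\|$ be the standard Euclidean norm on $\R^{2n}$. For $\rho:\Gamma\to\SO(n,n)$, the formula
\[\|v\|_p^2:=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}p)\|\rho(\gamma)^{-1}v\|^2\]
defines a continuous family of Euclidean norms. It is \emph{equivariant}, that is, $\|\rho(\gamma)v\|_{\gamma p}=\|v\|_p$.

\begin{remark}\label{rem:cpt}
A positive continuous $\Gamma$-invariant function on $X$, or on a bundle over $X$ with compact fibres, is bounded away from $0$ and $\infty$. Hence any two continuous equivariant families of norms on a vector bundle are uniformly equivalent, and the projections of a continuous equivariant splitting are uniformly bounded. Likewise, $\|\cdot\|_p$ and $\|\cdot\|_q$ are uniformly equivalent when $p$ and $q$ are at bounded distance, as one sees by translating $p$ into $K$.
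\end{remark}

\begin{lemma}\label{lem:flow}
Suppose $\Gamma$ acts properly on a locally compact space $Y$, and $Z\subset X\times Y$ is a $\Gamma$-invariant set with $Z\cap(K\times Y)$ compact. Then there is an integer $T>0$ such that $(p,y)$ and $(\phi_Tp,y)$ never both lie in $Z$.
\end{lemma}
\begin{proof}
Let $D$ be the projection of $Z\cap(K\times Y)$ to $Y$. The set $S:=\{\gamma\mid\gamma D\cap D\neq\emptyset\}$ is finite. Suppose $(p,y),(\phi_Tp,y)\in Z$. After a translation, $p\in K$ and $\phi_Tp\in\gamma K$ for some $\gamma$. Then $y\in D\cap\gamma D$, so $\gamma\in S$. The last coordinate is bounded on the compact set $K\cup SK$, and this bounds $T$.
\end{proof}

\subsection{Anosov representations}

All our vector bundles $E=\{E_p\}_{p\in X}$ are continuous, $\Gamma$-equivariant and satisfy $E_{\phi_tp}=E_p$. We call $E$ \emph{contracted}, respectively \emph{expanded}, if there are $C,c>0$ such that
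\[\|v\|_{\phi_tp}\leqslant C\exp(-ct)\|v\|_p,\quad\text{respectively}\quad\|v\|_p\leqslant C\exp(-ct)\|v\|_{\phi_tp},\]
for all $p\in X$, $v\in E_p$ and $t\geqslant0$. These properties do not depend on the continuous equivariant norms chosen. They pass to subbundles, quotients and direct sums. On bundles of linear maps we use operator norms.

\begin{definition}\label{def:ano}
Let $\cF$ be one of the three manifolds below. A representation is \emph{Anosov with respect to $\cF$} if there are continuous equivariant \emph{limit maps} $\xi^\pm:\bdry\to\cF$ such that $\xi^+(p_+)$ and $\xi^-(p_-)$ are transverse for all $p\in X$, the bundle $\sT_{\xi^+(p_+)}\cF$ is expanded, and the bundle $\sT_{\xi^-(p_-)}\cF$ is contracted. We call the representation
\begin{enumerate}
\item \emph{$n$-Anosov}, if it has values in $\SL(2n,\R)$ and $\cF$ consists of the $n$-planes of $\R^{2n}$;
\item \emph{$(n-1)$-Anosov}, if it has values in $\SO(n,n)$ and $\cF$ consists of the isotropic $(n-1)$-planes of $\R^{n,n}$;
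\item \emph{Anosov in $\Go$}, if it has values in $\Go$ and $\cF$ consists of the isotropic $(n-1)$-planes of $\bR$.
\end{enumerate}
Here $V,V'$ are transverse if $V\cap V'=0$ in the first case, and if $V^\perp\cap V'=0$ in the other two.
\end{definition}

This is the usual dynamical definition, with the direction of time as in \cite{GW}. Oriented isotropic planes form a double cover of $\cF$, so a representation which is Anosov for oriented isotropic $(n-1)$-planes is $(n-1)$-Anosov. The orthogonal in $\bR$ of an isotropic $(n-1)$-plane is called a \emph{null} subspace. The two have the same stabilizer, so (3) can equally be phrased with null subspaces, as in \cite{Gh}. In that article the limit maps are also required to be injective. We never need this as a hypothesis, and Lemma \ref{lem:hyp} supplies it in our conclusions.

The following theorem is used only in Section \ref{sec:der}.

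\begin{theorem}[Labourie \cite{Lab}, Guichard--Wienhard {\cite[Theorem 5.13]{GW}}]\label{thm:open}
The $(n-1)$-Anosov representations form an open subset of $\Hom(\Gamma,\G)$, and their limit maps depend continuously on the representation for the uniform topology.
\end{theorem}

\begin{lemma}\label{lem:dom}
Suppose $E,F$ are subbundles of $X\times\R^{2n}$ and $\Hom(E,F)$ is expanded, with constants $C,c$. Then for nonzero $v\in E_p$, $w\in F_p$ and $q=\phi_tp$ with $t\geqslant0$,
\[\frac{\|v\|_q}{\|v\|_p}\leqslant C\exp(-ct)\frac{\|w\|_q}{\|w\|_p}.\]
\end{lemma}
\begin{proof}
Let $f$ send $v$ to $w$ and vanish on the $\|\cdot\|_q$-orthogonal of $v$ in $E_p$. Then $\|f\|_q=\|w\|_q/\|v\|_q$ and $\|w\|_p/\|v\|_p\leqslant\|f\|_p\leqslant C\exp(-ct)\|f\|_q$.
\end{proof}

\begin{lemma}\label{lem:hyp}
Suppose $X\times\R^{2n}=V^+\oplus V^-$, where $V^\pm$ have rank $n$, $V^+$ is contracted and $V^-$ is expanded. Then $\rho$ is $n$-Anosov, with injective limit maps.
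\end{lemma}
\begin{proof}
The space $V_p^\pm$ consists exactly of the vectors $v$ with $\|v\|_{\phi_tp}\to0$ as $t\to\pm\infty$. Half flow lines with the same endpoint $z$ are at finite Hausdorff distance. So by Remark \ref{rem:cpt}, the space of vectors whose norm tends to $0$ along such a half line depends only on $z$. Call it $\xi(z)$. Then $\xi$ is equivariant and $V_p^\pm=\xi(p_\pm)$. It is continuous because $\xi(z)=V^+_{(z,z',0)}$ for any $z'\neq z$. It sends distinct points to transverse planes, so it is injective.

The tangent space to the Grassmannian at $V_p^\pm$ is $\Hom(V_p^\pm,V_p^\mp)$. For $f\in\Hom(V^+_p,V^-_p)$, $v\in V_p^+$ and $q=\phi_tp$ with $t\geqslant0$, we have
\[\|fv\|_p\leqslant C\exp(-ct)\|f\|_q\|v\|_q\leqslant C^2\exp(-2ct)\|f\|_q\|v\|_p.\]
Thus $\Hom(V^+,V^-)$ is expanded. Symmetrically, $\Hom(V^-,V^+)$ is contracted.
\end{proof}

\subsection{Pseudo-orthogonal groups}

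We denote the singular values of a matrix $g$ by $\kappa_1(g)\geqslant\dots\geqslant\kappa_{2n}(g)$.

\begin{lemma}\label{lem:sv}
For $g\in\SO(n,n)$ and $x\in\bH$ we have
\[\kappa_{n+1}(g)^{-1}=\kappa_n(g^{-1})=\kappa_n(g)\leqslant2\|x\|\|gx\|.\]
\end{lemma}
\begin{proof}
As $g^{-1}=I_{n,n}g^tI_{n,n}$, the matrices $g$ and $g^{-1}$ have the same singular values. This gives the equalities. If $\kappa_n(g)=1$, the inequality holds because $\|\cdot\|\geqslant1$ on $\bH$. Otherwise $\R^{2n}=E^+\oplus E^-$, where $E^+$ and $E^-$ are the sums of the eigenspaces of $g^tg$ for the eigenvalues greater and smaller than $1$. Both are isotropic, since $g^tg$ preserves $\ip{\cdot}{\cdot}$. Writing $x=x^++x^-$, we have $\kappa_n(g)\|x^+\|\leqslant\|gx\|$ and $\|x^-\|\leqslant\|x\|$. The inequality now follows from $1=2|\ip{x^+}{x^-}|\leqslant2\|x^+\|\|x^-\|$.
\end{proof}

\section{Proper actions on $\bH$}

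In this section we prove Theorem \ref{thm1}. We fix an $(n-1)$-Anosov representation $\rho:\Gamma\to\SO(n,n)$ with limit maps $\xi^\pm$.

\subsection{Neutral planes}

Put $W_p^\pm:=\xi^\pm(p_\pm)$ and $N_p:=(W_p^+\oplus W_p^-)^\perp$. By transversality,
\[\R^{2n}=W_p^+\oplus N_p\oplus W_p^-,\]
and the \emph{neutral plane} $N_p$ has signature $(1,1)$. It therefore contains exactly two isotropic lines, and these are not orthogonal. By Remark \ref{rem:cpt} there is $M\geqslant1$ such that, whenever $v$ and $w$ span the two isotropic lines of some $N_p$,
\begin{equation}\label{eq:prod}
M^{-1}|\ip{v}{w}|\leqslant\|v\|_p\|w\|_p\leqslant M|\ip{v}{w}|.
\end{equation}
The tangent space at $W_p^\pm$ to the manifold of isotropic $(n-1)$-planes is
\begin{equation}\label{eq:tan}
\{f\in\Hom(W_p^\pm,N_p\oplus W_p^\mp)\mid\ip{fx}{x}=0\text{ for all }x\in W_p^\pm\}.
\end{equation}

\begin{lemma}\label{lem:W}
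The bundle $W^+$ is contracted and the bundle $W^-$ is expanded.
\end{lemma}
\begin{proof}
The space \eqref{eq:tan} contains $\Hom(W_p^\pm,N_p)$, so $\Hom(W^+,N)$ is expanded. Let $q=\phi_tp$ with $t\geqslant0$. By \eqref{eq:prod} at $p$ and at $q$, some nonzero isotropic $w\in N_p$ has $\|w\|_q\leqslant M\|w\|_p$. Lemma \ref{lem:dom} then gives $\|x\|_q\leqslant CM\exp(-ct)\|x\|_p$ for all $x\in W_p^+$. For $W^-$, reverse time.
\end{proof}

\subsection{A finite time criterion}

We now introduce the condition on which all three results rest.

\begin{definition}
We say that $\rho$ \emph{drifts} if there are $T>0$ and a continuous equivariant family of norms $|\cdot|_p$ on the planes $N_p$ such that
\[|v|_{\phi_Tp}\neq|v|_p\quad\text{for all $p\in X$ and all nonzero isotropic $v\in N_p$.}\]
The norms need not be Euclidean.
\end{definition}

\begin{proposition}\label{prop:key}
If $\rho$ drifts, then $\rho$ is $n$-Anosov.
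\end{proposition}
\begin{proof}
The pairs $(p,L)$, with $L=\R v$ an isotropic line of $N_p$, form a double cover of $X$. On this cover the function
\[r(p,L):=\log|v|_{\phi_Tp}-\log|v|_p\]
is continuous, $\Gamma$-invariant and nowhere zero. Hence $|r|\geqslant\delta$ for some $\delta>0$, and the sign of $r(\phi_tp,L)$ does not depend on $t$. Summing over consecutive flow segments, we get for all integers $k\geqslant0$
\begin{equation}\label{eq:iter}
\begin{aligned}
|v|_{\phi_{kT}p}&\leqslant\exp(-k\delta)|v|_p&&\text{if }r(p,L)<0,\\
|v|_{\phi_{kT}p}&\geqslant\exp(k\delta)|v|_p&&\text{if }r(p,L)>0.
\end{aligned}
\end{equation}
The norms $|\cdot|_p$ and $\|\cdot\|_p$ are uniformly equivalent on $N_p$. So \eqref{eq:prod} prevents the two isotropic lines of $N_p$ from having the same sign. Let $L_p^+$ be the one with $r<0$ and $L_p^-$ the one with $r>0$. These lines are continuous in $p$, equivariant and constant along the flow. By \eqref{eq:iter} and Remark \ref{rem:cpt}, $L^+$ is contracted and $L^-$ is expanded. In view of Lemma \ref{lem:W}, Lemma \ref{lem:hyp} applies to $V^\pm:=W^\pm\oplus L^\pm$.
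\end{proof}

\subsection{Properness and $n$-Anosov representations}

It remains to relate both properties to the action on $\bH$.

\begin{proposition}\label{prop:p1}
If $\rho(\Gamma)$ acts properly on $\bH$, then $\rho$ drifts.
\end{proposition}
\begin{proof}
Let $T$ be given by Lemma \ref{lem:flow} for
\[Z:=\{(p,y)\in X\times\bH\mid\|y\|_p\leqslant1+M\}.\]
Suppose that an isotropic $v\in N_p$ has $\|v\|_p=\|v\|_{\phi_Tp}=1$. Choose $w$ on the other isotropic line with $2\ip{v}{w}=-1$, so that $y:=v+w\in\bH$. By \eqref{eq:prod}, $w$ has norm at most $M$ both at $p$ and at $\phi_Tp$. Hence $(p,y)$ and $(\phi_Tp,y)$ lie in $Z$, contrary to the choice of $T$.
\end{proof}

\begin{proposition}\label{prop:p2}
Every $n$-Anosov representation $\rho:\Gamma\to\SO(n,n)$ acts properly on $\bH$.
\end{proposition}
\begin{proof}
Otherwise Lemma \ref{lem:sv} gives distinct elements $\gamma_k$ with $\kappa_n(\rho(\gamma_k)^{\pm1})$ bounded. Pass to a subsequence with points $a,b$ as in the convergence property, and choose $a'\neq a$ and $b'\neq b$. For large $k$, the points
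\[p_k:=(\gamma_kb',a',0)\quad\text{and}\quad q_k:=(b',\gamma_k^{-1}a',0)\]
lie in a fixed compact subset of $X$, and $\gamma_kq_k=\phi_{t_k}p_k$ for some $t_k\in\R$. Since $\Gamma$ acts properly on $X$, we have $|t_k|\to\infty$. Replacing $(\gamma_k,p_k,q_k)$ by $(\gamma_k^{-1},q_k,p_k)$ whenever $t_k<0$, we may assume that $t_k\to+\infty$.

Let $g_k:=\rho(\gamma_k)^{-1}$. The norms $\|v\|_{p_k}$ and $\|v\|_{\phi_{t_k}p_k}=\|g_kv\|_{q_k}$ are uniformly comparable to $\|v\|$ and $\|g_kv\|$ respectively. Let $V^\pm$ be the bundles of $n$-planes given by the limit maps, so that $\Hom(V^+,V^-)$ is expanded. The min-max formula and Lemma \ref{lem:dom} give, for some constant $C'$,
\[\kappa_n(g_k)^{-2}=\frac{\kappa_{n+1}(g_k)}{\kappa_n(g_k)}\leqslant\frac{\max\{\|g_kv\|\mid v\in V^+_{p_k},\ \|v\|=1\}}{\min\{\|g_kw\|\mid w\in V^-_{p_k},\ \|w\|=1\}}\leqslant C'\exp(-ct_k).\]
This contradicts the boundedness of $\kappa_n(g_k)$.
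\end{proof}

\begin{theorem}\label{thm:p}
For an $(n-1)$-Anosov representation $\rho:\Gamma\to\SO(n,n)$ the following are equivalent:
\begin{enumerate}
\item $\rho(\Gamma)$ acts properly on $\bH$,
\item $\rho$ drifts,
\item $\rho$ is $n$-Anosov.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions \ref{prop:p1}, \ref{prop:key} and \ref{prop:p2} give $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$.
\end{proof}

\section{Infinitesimal proper actions}

In this section we prove Theorem \ref{thm2} and Corollary \ref{cor1} by showing that $\rho_s$ drifts. We fix a deformation $\{\rho_s\}$ of $\rho:\Gamma\to\Go$, with $U$ and $u$ as in \eqref{eq:U}. We assume that $\rho$ is Anosov in $\Go$. By Remark \ref{rem:lin} below, this holds under the hypothesis of Theorem \ref{thm2}.

\subsection{Affine Anosov representations}\label{sec:aff}

Define $W_p^\pm$ and $N_p$ from the limit maps of $\rho$ as before. Then
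\[\bR=W_p^+\oplus\R\nu\oplus W_p^-\quad\text{and}\quad N_p=\R\nu\oplus\R e\]
for a vector $\nu$ with $\ip{\nu}{\nu}=1$, unique up to sign. We call both choices \emph{neutral vectors} at $p$. The pairs $(p,\nu)$ form a double cover $\widehat X$ of $X$, on which $\Gamma$ and the flow act. The isotropic lines of $N_p$ are the lines $\R(\nu+e)$ for the two choices of $\nu$.

\begin{lemma}\label{lem:incl}
The representation $\rho$ is $(n-1)$-Anosov.
\end{lemma}
\begin{proof}
The space \eqref{eq:tan} is the direct sum of $\Hom(W_p^\pm,\R e)$ and the tangent space to the manifold of isotropic $(n-1)$-planes of $\bR$. The second summand satisfies the required estimate, and it contains $\Hom(W_p^\pm,\R\nu)$. As $\|e\|_p$ and $\|\nu\|_p$ are bounded away from $0$ and $\infty$, the first summand satisfies it too.
\end{proof}

\begin{definition}[\cite{GT,Gh}]\label{def:aff}
The affine representation $(\rho,u)$ is \emph{affine Anosov} if the following hold.
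\begin{enumerate}
\item It satisfies Definition \ref{def:ano} with $\cF$ the manifold of affine subspaces of $\bR$ parallel to null subspaces. Two of these are transverse when the isotropic $(n-1)$-planes orthogonal to them are transverse.
\item There is a H\"older continuous $(\rho,u)$-equivariant map $\sigma':X\to\bR$, differentiable along the flow, such that $\frac{d}{dt}\big|_{t=0}\ip{\sigma'(\phi_tp)}{\nu}\neq0$ for all $(p,\nu)\in\widehat X$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:lin}
Condition (1) implies that $\rho$ is Anosov in $\Go$, so that (2) makes sense. Indeed, sending an affine null subspace to the isotropic $(n-1)$-plane orthogonal to it is an equivariant submersion, and contraction and expansion pass to quotient bundles.
\end{remark}

The continuous map
\[\sigma(p):=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}p)u(\gamma)\]
satisfies $\sigma(\gamma p)=\rho(\gamma)\sigma(p)+u(\gamma)$. Hence for $T>0$ we obtain a continuous $\Gamma$-invariant function on $\widehat X$,
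\[m_T(p,\nu):=\ip{\sigma(\phi_Tp)-\sigma(p)}{\nu}.\]
It plays the role of a Margulis invariant for flow segments: if $\phi_Tp=\gamma p$ and $\rho(\gamma)\nu=\nu$, then it equals $\ip{u(\gamma)}{\nu}$.

\begin{lemma}\label{lem:m1}
If $(\rho,u)$ is affine Anosov, then some $m_T$ vanishes nowhere.
\end{lemma}
\begin{proof}
Define $m'_T$ like $m_T$, using $\sigma'$ in place of $\sigma$. By Rolle's theorem $m_1'$ vanishes nowhere. So $|m'_1|\geqslant\delta$ for some $\delta>0$, and the sign of $m_1'(\phi_tp,\nu)$ does not depend on $t$. Summing, we get $|m'_T|\geqslant T\delta$ for every integer $T>0$. The function $\ip{\sigma(p)-\sigma'(p)}{\nu}$ is continuous and $\Gamma$-invariant, hence bounded. Thus $m_T-m_T'$ is bounded independently of $T$, and any large integer $T$ will do.
\end{proof}

\begin{lemma}\label{lem:m2}
If $(\rho,u)$ acts properly on $\bR$, then some $m_T$ vanishes nowhere.
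\end{lemma}
\begin{proof}
Let $T>0$ be an integer and $q=\phi_Tp$. We write
\[\sigma(q)-\sigma(p)=\sum_{j=0}^{T-1}d_j,\qquad d_j:=\sigma(\phi_{j+1}p)-\sigma(\phi_jp).\]
Let $d_j^\pm$ be the component of $d_j$ in $W_p^\pm$ and let $w^\pm:=\sum_jd_j^\pm$. The norms $\|d_j^\pm\|_{\phi_jp}$ are uniformly bounded by Remark \ref{rem:cpt}. By Lemma \ref{lem:W} it follows that
\[\|d_j^+\|_q\leqslant C'\exp(-c(T-j))\quad\text{and}\quad\|d_j^-\|_p\leqslant C'\exp(-cj)\]
for some constant $C'$. Hence $\|w^+\|_q\leqslant R$ and $\|w^-\|_p\leqslant R$, with $R$ independent of $p$ and $T$.

Now let $T$ be given by Lemma \ref{lem:flow} for
\[Z:=\{(p,y)\in X\times\bR\mid\|y-\sigma(p)\|_p\leqslant R\}.\]
If $m_T(p,\nu)=0$, then $\sigma(q)-\sigma(p)=w^++w^-$. The point $y:=\sigma(p)+w^-=\sigma(q)-w^+$ then has $(p,y),(q,y)\in Z$, contrary to the choice of $T$.
\end{proof}

\subsection{Margulis invariants as derivatives}\label{sec:der}

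By Lemma \ref{lem:incl} and Theorem \ref{thm:open}, $\rho_s$ is $(n-1)$-Anosov for small $s$, and its neutral planes $N_p^s$ converge to $N_p$ as $s\to0$, uniformly for $p\in K$. The same is then true of their isotropic lines. So for $p\in K$, the two isotropic lines of $N_p^s$ are spanned by vectors $v_s(p,\nu)$, one for each neutral vector $\nu$ at $p$, such that
\begin{equation}\label{eq:v}
v_s(p,\nu)\longrightarrow\nu+e\quad\text{as $s\to0$, uniformly for $p\in K$.}
\end{equation}
No rate of convergence will be needed.

To define norms on $N^s$ we use the matrices
\[B_s(p):=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}p)\rho(\gamma)\rho_s(\gamma)^{-1},\qquad A(p):=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}p)U(\gamma).\]
Reindexing the first sum gives $B_s(\gamma p)\rho_s(\gamma)=\rho(\gamma)B_s(p)$. Since both sums are finite on compact sets, we have, uniformly on such sets,
\begin{equation}\label{eq:B}
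B_s(p)=I-sA(p)+o(s),\qquad A(p)\in\mathfrak{so}(n,n),\qquad A(p)e=\sigma(p).
\end{equation}
For $p\in X$, $v\in N_p^s$ and either neutral vector $\nu$ at $p$, put
\[|v|^s_p:=|\ip{B_s(p)v}{\nu}|+|\ip{B_s(p)v}{e}|.\]
This is a continuous $\rho_s$-equivariant family of seminorms. For $s=0$ they are norms. By compactness they remain norms for all small $s$ and all $p\in K$, and hence for all $p\in X$ by equivariance.

\begin{proposition}\label{prop:der}
Fix $T>0$. Uniformly for $p\in K$, the vector $v=v_s(p,\nu)$ satisfies
\[|v|^s_{\phi_Tp}-|v|^s_p=-2s\,m_T(p,\nu)+o(s).\]
\end{proposition}
\begin{proof}
Let $q=\phi_Tp$. By \eqref{eq:v} and \eqref{eq:B}, both $B_s(p)v$ and $B_s(q)v$ tend uniformly to $\nu+e$, whose products with $\nu$ and $e$ are $1$ and $-1$. For small $s$ we can therefore remove the absolute values. With $\Delta:=A(q)-A(p)$, this gives
\[|v|^s_q-|v|^s_p=\ip{(B_s(q)-B_s(p))v}{\nu-e}=-s\ip{\Delta(\nu+e)}{\nu-e}+o(s).\]
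As $\Delta$ is skew for $\ip{\cdot}{\cdot}$, we have
\[\ip{\Delta(\nu+e)}{\nu-e}=2\ip{\Delta e}{\nu}=2\ip{\sigma(q)-\sigma(p)}{\nu}=2m_T(p,\nu).\qedhere\]
\end{proof}

\subsection{Margulis spacetimes and quotients of $\bH$}

We can now deduce Theorem \ref{thm2} and Corollary \ref{cor1}.

\begin{theorem}\label{thm:inf}
Let $\{\rho_s\}$ be a deformation of $\rho:\Gamma\to\Go$. Suppose either that $(\rho,u)$ is affine Anosov, or that $\rho$ is Anosov in $\Go$ and $(\rho,u)$ acts properly on $\bR$. Then there is $\epsilon>0$ such that $\rho_s$ is $n$-Anosov for $0<|s|<\epsilon$.
\end{theorem}
\begin{proof}
In both cases $\rho$ is Anosov in $\Go$. Lemma \ref{lem:m1} or Lemma \ref{lem:m2} gives $T$ such that $m_T$ vanishes nowhere, and so $|m_T|$ has a positive lower bound. By Proposition \ref{prop:der}, for all small $s\neq0$ we have $|v|^s_{\phi_Tp}\neq|v|_p^s$ for every $p\in K$ and every nonzero isotropic $v\in N_p^s$. By equivariance this holds for every $p\in X$. Thus $\rho_s$ drifts, and Proposition \ref{prop:key} applies.
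\end{proof}

\begin{corollary}\label{cor:inf}
Under either hypothesis of Theorem \ref{thm:inf}, $\rho_s(\Gamma)$ acts properly on $\bH$ for $0<|s|<\epsilon$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{thm:inf} with Proposition \ref{prop:p2}.
\end{proof}

\end{document}
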